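# Gromov–Witten Pseudocycles in Higher Genus without Holomorphic Buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerstenberger extended the Cieliebak–Mohnke construction of Gromov–Witten pseudocycles to all genera. His main theorem asserts that the pseudocycle exists and that it is independent of the Donaldson hypersurface. We give a short proof of existence in full generality. The independence assertion is false as stated, and we give a counterexample. We prove it when the genus is at most one or the target has real dimension at least ten. No holomorphic buildings, second hypersurface, gluing or virtual classes are used.

## 1 Introduction

Counting holomorphic curves in a general symplectic manifold requires control of multiply covered sphere bubbles. Cieliebak and Mohnke [CM07] obtained this control in genus zero by marking the intersections of a curve with a hypersurface of high degree. Gerstenberger [Ger13] treated all genera in the following setting.

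Let $(X,\omega)$ be a closed symplectic manifold of real dimension $2m$ with $[\omega]$ integral, and let $0\ne A\in H_2(X;\mathbb Z)$. Let $\Sigma\to M$ be a regular family of stable curves of type $(g,n)$ over a closed base. Write $\Sigma^\ell\to M^\ell$ for the family with $\ell$ further marked points $T_1,\dots,T_\ell$.

Let $(Y,J_0)$ be a Donaldson pair of degree $D$. Thus $Y$ is an approximately $J_0$-holomorphic hypersurface dual to $D[\omega]$. Put $\ell=D\omega(A)$. For an almost complex structure $J$ and a Hamiltonian perturbation $H$, both compatible with $Y$, set
$$\mathcal M=\{(b,u)\mid \Sigma^\ell_b\text{ smooth},\ u:\Sigma_b^\ell\to X,\ \bar\partial_Ju+X_H^{0,1}=0,\ [u]=A,\ u(T_i)\in Y\}.$$
Forgetting the $T_i$ and evaluating at the other marked points defines $\mathrm{gw}^\ell:\mathcal M\to M\times X^n$. Put
$$d=m(1-g)+c_1(A)+\dim_{\mathbb C}M.$$

**Theorem 1.1.**

a) *For every compatible $J_0$ there is $D^*=D^*(X,\omega,J_0,g)$ such that Donaldson pairs $(Y,J_0)$ exist in every degree $D\ge D^*$. For each such pair there is a nonempty set of compatible $J$ making $Y$ complex, and for each $J$ a nonempty set of $Y$-compatible $H$, such that $\mathrm{gw}^\ell$ is a pseudocycle of dimension $2d$. Its cobordism class is independent of $J$ and $H$.*

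b) *There is a class $\mathrm{GW}_\Sigma(X,A)\in H_{2d}(M\times X^n;\mathbb Q)$, defined for all $g$ and $m$ and independent of choices, which is represented by $\frac1{\ell!}\mathrm{gw}^\ell$ whenever $g\le1$ or $m\ge5$. In these cases $\frac1{\ell!}\mathrm{gw}^\ell$ is independent of $(Y,J_0)$, $J$ and $H$ up to rational cobordism.*

c) *Let $X=S^2$ have area one, let $A=[S^2]$, and let $\Sigma$ be a single smooth curve of type $(2,1)$. Then the degree of $\frac1{\ell!}\mathrm{gw}^\ell$ is an integer congruent to $D$ modulo $2$. This also holds for perturbations in the generic sets of [Ger13].*

Part a) contains [Ger13, Theorem 1.1 a)] at full strength. The constant $D^*$ depends on $g$ there as well, see Section 7.3 of that paper.

Part b) is weaker than [Ger13, Theorem 1.1 b)], which has no restriction on $g$ or $m$. By c), that statement, in its precise form [Ger13, Theorem 6.2], is false. So the original theorem cannot be proved in full. Nothing is claimed here about non-generic perturbations.

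The dependence on the hypersurface was discovered by Tehrani and Zinger [TZ16]. They show that absolute and relative virtual invariants agree in the range of b), and that they differ for $\mathbb P^1$ in genus two and $\mathbb P^4$ in genus three. Part c) is an elementary variant of their $\mathbb P^1$ example. Ionel and Parker [IP13] describe a partly conjectural programme using stabilising divisors for $g\le1$ or $m\ge6$.

The difficulty in a) comes from components that fall into $Y$. The idea of [Ger13], based on [IP03], is that such a component carries a meromorphic normal section. Farajzadeh-Tehrani [FT19] develops a related theory with perturbations that are equivariant near the divisor. We need only one consequence: the normal bundle is given by a divisor supported at the special points. This is an equation in the Jacobian. Section 4 derives it from an energy estimate in the manner of Hofer [Hof93], and Section 5 shows that it gives codimension two. Levels, matching of pole orders and weighted Sobolev spaces are therefore unnecessary. A circle action near $Y$ replaces the computations with the Nijenhuis tensor.

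For b), Section 6 compares each hypersurface with a count that uses none. This avoids pairs of hypersurfaces and the uniqueness theorem for Donaldson hypersurfaces. The count uses the perturbations of Ruan and Tian [RT97], multivalued as in [FO99], and local slices as in [FO99, Par16]. The idea of removing higher genus components from $Y$ when $m\ge5$ is from [TZ16]. We carry it out on all strata at once by a theorem of Deligne; this step appears to be new. Section 7 proves c). No lemma of [Ger13] is used.

## 2 Families of complex curves and perturbations

Regularity of $\Sigma\to M$ implies that $\Sigma$ and $M$ are complex manifolds and that the fibres with $e$ nodes lie over a submanifold of complex codimension $e$. A point of $M^r$ is a stable curve with $r$ further marked points, together with an identification of its stabilisation, after forgetting these points, with a fibre of $\Sigma$. The families $\Sigma^r\to M^r$ are again regular [Knu83]. *Components* of a nodal curve are always normalised. *Special points* are marked or nodal points.

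A *perturbation on $\Sigma^r$* is a smooth $(0,1)$-form $\nu$ on $\Sigma^r$ with values in vector fields on $X$. A *solution* is a continuous map $u$ from a fibre to $X$ which satisfies
$$\bar\partial_Ju+\nu(\cdot,u)=0\tag{2.1}$$
on every component. The Hamiltonian case is $\nu=X_H^{0,1}$, where $H$ is a $1$-form on $\Sigma^r$ with values in $C^\infty(X)$.

Graphs of solutions are holomorphic for the almost complex structure $(v,\xi)\mapsto(jv,J\xi+2J\nu(v))$ on $\Sigma^r\times X$. Their area is bounded, since
$$\tfrac12\int|du|^2=\int u^*\omega+\int|\bar\partial_Ju|^2.\tag{2.2}$$
A *stable graph* is a stable holomorphic map to $\Sigma^r\times X$ that covers one fibre once, possibly contracting some spheres, and has class $A$ in $X$. For $\omega(A)\le0$ and $\nu$ near zero there are none, so we assume $\omega(A)>0$.

We use the following standard results.

1. **Gromov compactness** [Hum97, IS00]. Consider stable holomorphic maps of fixed type and bounded area to a closed manifold, for a convergent sequence of almost complex structures. A subsequence converges to a stable holomorphic map. The convergence is uniform, is smooth away from the nodes, and preserves the homology class.
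2. **Fredholm theory** [MS04, RT97]. We use Riemann–Roch, elliptic regularity, the similarity principle, the canonical orientations and the Sard–Smale theorem. Simple curves are regular for generic $J$ and generic paths of $J$.
3. **Topology.** The cobordism group of pseudocycles in a closed manifold $P$ is $H_*(P;\mathbb Z)$ [Zin08]. Hence rational pseudocycles with the same rational homology class are rationally cobordant. The rational homology of a manifold is spanned by smooth maps from closed oriented manifolds [Tho54]. The kernel of $\Omega_*^{SO}(P)\otimes\mathbb Q\to H_*(P;\mathbb Q)$ is spanned by composites $Z'\times Z''\to Z'\to P$ with $\dim Z''>0$ [CF64].

Fredholm problems are set up in local trivialisations of the normalised domains that fix the special points, using Sobolev spaces of high order. Indices, expected dimensions and codimensions are counted in complex units unless stated otherwise.

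## 3 Hypersurfaces and tangency

We use one property of a Donaldson pair besides the homology class of $Y$. There is a compatible $J$ preserving $TY$ with
$$K_0^{-1}g_{J_0}<g_J<K_0\,g_{J_0},\tag{3.1}$$
where $g_J=\omega(\cdot,J\cdot)$ and $K_0$ is independent of $D$. Such hypersurfaces exist for all large $D$ [Don96], [CM07, Section 8].

### 3.1 The normal equation

Call a compatible $J$ *symmetric* if, near $Y$, it is invariant under a Hamiltonian circle action that fixes $Y$ and acts on the normal bundle by complex scalar multiplication. The action is part of the data.

Choose a Hermitian line bundle $L\to X$ with a unitary connection and a section $s$ cutting out $Y$. Near $Y$ we take the pullback of the normal bundle with its tautological section.

The form $\nabla s\circ J-i\nabla s$ vanishes along $Y$, so it equals $\gamma_1s+\gamma_2\bar s$. The restriction $\gamma_2|_Y$ has weight two under the circle. The weights of $T^*X\otimes\mathbb C$ along $Y$ are $0,\pm1$, so $\gamma_2|_Y=0$.

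Call a vector field $W$ *adapted* if likewise $\nabla_Ws=w_1s+w_2\bar s$ with $w_2|_Y=0$. Fields that are invariant near $Y$ are adapted. Call $\nu$ adapted if its values on vectors tangent to the fibres are adapted. In that case, for every map $u$, the section $f=s\circ u$ satisfies
$$\nabla s\,(\bar\partial_Ju+\nu)=\nabla^{0,1}f+a_1f+a_2\bar f.\tag{3.2}$$
The coefficients are smooth in $(z,u(z))$ and linear in the differential of the graph, and $a_2$ vanishes where $u(z)\in Y$.

By the similarity principle, a component of a solution either lies in $Y$ or meets $Y$ in isolated points. In the second case each local intersection number is the vanishing order of $f$, and so is positive. In the first case $\nabla^{0,1}+a_1$ makes $u^*L$ a holomorphic line bundle, denoted $N_u$.

**Lemma 3.1.** *Let $\nu$ be adapted, and let $u$ be a solution of class $B$ on a closed connected surface of genus $h$. Fix finitely many points $p$ and integers $\kappa_p\ge0$ with $f=O(|z|^{\kappa_p})$ at $p$. On maps with these vanishing conditions, (2.1) is a Fredholm equation of index*
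$$m(1-h)+c_1(B)-\sum\kappa_p.$$
*Restrict its linearisation $\mathcal L$ to variations that vanish at all $p$. Then a nonzero annihilator of the image is smooth away from these points and vanishes on no nonempty open set.*

*Proof.* By (3.2), the equation takes values in the bundle of forms $\eta$ with $\nabla s(\eta)=O(|z|^{\kappa_p-1})$ at $p$. The conditions at $p$ have codimension $\binom{\kappa_p+1}2$ in the domain and $\binom{\kappa_p}2$ in the target. Riemann–Roch gives the index.

Let $\eta$ be such a form. Near a point with $\kappa_p>0$, choose a complex frame in which the last component of a variation $\xi$ is $\dot f=\nabla s(\xi)$, up to $O(|z|^{\kappa_p})$. Near the other points choose any complex frame. On a small disc about $p$, solve $\mathcal L\xi=\eta$ with $\partial_z^i\xi(p)=0$ for $0\le i\le\kappa_p$. This is possible because, after rescaling the disc, $\mathcal L$ is a small perturbation of $\bar\partial$.

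Linearising (3.2) gives
$$\nabla^{0,1}\dot f+a_1\dot f+a_2\bar{\dot f}=O(|z|^{\kappa_p-1}).$$
A leading Taylor term of $\dot f$ of degree less than $\kappa_p$ would be holomorphic, and hence zero by our normalisation. So $\xi$ is an allowed variation.

Cutting off $\xi$ shows that, modulo the image, $\eta$ vanishes near all $p$. An annihilator is therefore determined by its restriction to the punctured surface. There it solves the adjoint equation, and unique continuation applies. ∎

With all $\kappa_p=0$ the hypersurface plays no role. That case of the lemma therefore applies to the target $Y$ as well.

### 3.2 The choice of almost complex structure

**Definition 3.1.** A symmetric $J$ satisfying (3.1) is *admissible* if:

- **(J1)** every $J$-holomorphic curve in $Y$ of genus at most $g$ and area at most $\omega(A)$ is constant;
- **(J2)** for every nonconstant $J$-holomorphic sphere $u$ of area at most $\omega(A)$, the set $u^{-1}(Y)$ has at least three points.

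The next argument follows [CM07, Section 8].

**Lemma 3.2.** *For $D\ge D^*(X,\omega,J_0,g)$, admissible structures exist, and any two are joined by a path of admissible structures.*

*Proof.* Represent $c_1$ by a closed form. By (3.1) there is $K>0$, independent of $D$, such that $c_1(B)\le K\omega(B)$ for every $J$-holomorphic curve of class $B$. Take $D^*\ge K+m+3g+1$, and large enough for Donaldson pairs to exist.

Simple curves of genus $h\le g$ in $Y$ have expected dimension
$$(m-4)(1-h)+c_1(B)-D\omega(B)\le-1.$$
So (J1) holds once $J|_{TY}$ is generic.

The symplectic neighbourhood theorem supplies a circle action that preserves $J$ along $Y$. Average $g_J$ very near $Y$, interpolate with $g_J$, and take the compatible structure given by polar decomposition. It is symmetric, is unchanged along $Y$, and still satisfies (3.1).

By (J1) and Gromov compactness, some closed neighbourhood of $Y$ contains no nonconstant sphere of area at most $\omega(A)$. Perturb $J$ outside this neighbourhood. By Lemma 3.1, variations at injective points make the simple spheres with prescribed contact orders regular. Those meeting $Y$ in at most two points have dimension at most
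$$m-1+c_1(B)-D\omega(B)\le-1.$$
This gives (J2) for simple spheres, and hence for their covers.

Two structures $J,J'$ are joined by the path $J(-JJ')^t$, which preserves $TY$. It also preserves (3.1), because its metrics are the weighted geometric means of $g_J$ and $g_{J'}$. The neighbourhood theorem with parameters joins the circle actions. Now repeat the construction relative to the endpoints. The excluded curves have real index at most $-2$, so they do not occur in a generic path. ∎

Fix an admissible $J$. Call an adapted $\nu$ *small* if the following holds for every stable graph for $t\nu$ with $0\le t\le1$: all components have nonnegative $\omega$-area, and those in $Y$ represent zero in $H_2(Y)$. By (J1), $\nu=0$ is small. By Gromov compactness, smallness is open in $(J,\nu)$.

## 4 The closure of the moduli space

We define $\mathcal M$ for every small $\nu$ as in the introduction. An element of $\mathcal M$ does not lie in $Y$, since $A\neq0$. Since $Y\cdot A=\ell$, it meets $Y$ exactly at the $T_i$, and transversely.

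**Definition 4.1.** A *boundary curve* is a solution of class $A$ on a singular fibre of $\Sigma^\ell$, with all $u(T_i)\in Y$, such that:

- **(L1)** a component not contained in $Y$ meets $Y$ only at special points;
- **(L2)** on a component contained in $Y$, we have $N_u\cong\mathcal O(\sum k_p\,p)$, where $p$ runs through the special points and $k_p\in\mathbb Z$.

**Lemma 4.1.** *Let $h$ be harmonic near the closed unit disc, and suppose that $\int_{\{t\le h\le t+1\}}|dh|^2\le K$ for all $t$. Then $(1-|z|)|dh(z)|$ is bounded in terms of $K$.*

*Proof.* Let the maximum $\mu$ be attained at $z$, and put $\rho=(1-|z|)/2$. On the disc of radius $\rho$ about $z$ we have $|dh|\le\mu/\rho$, so $h$ oscillates there by at most $2\mu$. The mean value inequality gives
$$\pi\mu^2/4=\pi\rho^2|dh(z)|^2\le K(2\mu+1).$$
This bounds $\mu$. ∎

**Proposition 4.1.** *Every sequence $(b_k,u_k)$ in $\mathcal M$ has a subsequence converging to an element of $\mathcal M$ or to a boundary curve. The same holds if $(J,\nu)$ varies in a compact smooth family of admissible structures and small perturbations.*

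*Proof.* Pass to a subsequence converging to a stable graph, with $X$-component $u$. Constants $K$ below are independent of $k$.

*Step 1) There are no additional spheres.* An isolated intersection with $Y$ away from the nodes has positive index and so persists for $u_k$. It is therefore one of the $T_i$. This proves (L1).

If the limit domain were not a fibre of $\Sigma^\ell$, it would contain a sphere with at most two special points. On it $u$ would be nonconstant and $J$-holomorphic, with area at most $\omega(A)$. This contradicts (J1), (J2) and (L1).

*Step 2) An energy bound.* Put $f_k=s\circ u_k$ and $\varphi_k=\log|f_k|$, and write $\nabla f_k/f_k=d\varphi_k+i\theta_k$. Then $i\,d\theta_k$ is the pulled-back curvature of $L$, which is bounded in $L^1$. By (3.2), $\theta_k-*d\varphi_k$ is bounded in $L^2$.

Let $\chi$ be $0$ on $(-\infty,t]$, $1$ on $[t+1,\infty)$, and linear in between. Stokes' theorem gives
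$$\int_{\{t\le\varphi_k\le t+1\}}d\varphi_k\wedge\theta_k=-\int\chi(\varphi_k)\,d\theta_k.$$
So $I=\int_{\{t\le\varphi_k\le t+1\}}|d\varphi_k|^2$ satisfies $I\le K+K\sqrt I$. Hence $I$ is bounded uniformly in $t$ and $k$.

*Step 3) Proof of (L2).* Take a component in $Y$, remove its special points, and give it a metric with cylindrical ends. Cover it by discs of a fixed small radius. For large $k$, each disc is identified holomorphically with a nearby disc in $\Sigma^\ell_{b_k}$ on which $f_k$ has no zero.

In a radial unitary trivialisation, the similarity principle writes $f_k=e^{\psi_k}F_k$. Here $F_k$ is holomorphic and $\psi_k$ is bounded in $W^{1,4}$. The bound is independent of the disc once $k$ is large.

The estimate of Step 2 passes to the harmonic function $\log|F_k|$. By Lemma 4.1, $\nabla f_k/f_k$ is bounded in $L^4$ on the half-size disc, again independently of the disc.

Multiply $f_k$ by a constant so that it has norm one at a base point. A subsequence then converges, locally uniformly and weakly in $W^{1,4}_{\rm loc}$, to a nowhere vanishing section $\xi$ of $u^*L$. Since $a_2\to0$, this section is holomorphic in $N_u$. Moreover $|\log|\xi||$ grows at most linearly along the ends. So $\xi$ is meromorphic at the special points, and its divisor gives (L2). ∎

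## 5 Definition of the pseudocycle

The *type* of a curve in $\mathcal M$, or of a boundary curve, records:

- its dual graph, with the genera $g_v$ and the classes of the components;
- the set $I^Y$ of components lying in $Y$, with the integers $k_p$ of (L2);
- the contact orders $\kappa_p\ge0$ at the special points of the other components.

There are countably many types. Curves of a given type are cut out by three sets of equations:

1. equation (2.1), with target $Y$ for $v\in I^Y$, and as in Lemma 3.1 otherwise;
2. matching at each node, imposed in $Y$ if the node maps to $Y$, and in $X$ otherwise;
3. for $v\in I^Y$, the equation $N_u\cong\mathcal O(\sum k_pp)$ in the Jacobian of that component.

Call $\nu$ *regular* if these equations are transverse for all types.

Choose finitely many functions $H_i$ on $X$, invariant near $Y$, with $H_1$ equal to the moment map near $Y$. We require their Hamiltonian fields to span $TY$ along $Y$, and to span $TX$ over $\mathbb C$ elsewhere. This is possible: near $Y$ but off it, the Hamiltonian fields of invariant functions span the real hyperplanes $\ker dH_1$.

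A separable Banach space of smooth adapted perturbations is *rich* if its $C^\infty$-closure contains all $\beta^{0,1}\otimes X_{H_i}$, where $\beta$ is a real $1$-form supported away from the special points. Floer's $C^\varepsilon$-construction gives rich spaces of Hamiltonian perturbations.

**Lemma 5.1.** *Among the small elements of a rich space, the regular ones form a residual subset. A type with $e$ nodes, of which $e_Y$ map to $Y$, has dimension*
$$d-(e-e_Y)-|I^Y|.\tag{5.1}$$
*For boundary types this is at most $d-1$.*

*Proof.* Let the perturbation vary. By Lemma 3.1, we can prescribe the variations of the maps at the nodal points and still obtain any variation of (2.1). To do so, use forms $\beta$ whose support meets the fibre in a small disc of a single component. Thus equations 1 and 2 are jointly transverse.

For $v\in I^Y$, now add $\beta^{0,1}\otimes X_{H_1}$, with $\beta$ vanishing on the other components. Since $X_{H_1}$ vanishes on $Y$, equations 1 and 2 are unaffected. The holomorphic structure of $N_u$ changes by $\pm i\beta^{0,1}$. Such forms span $H^{0,1}$ of the component, so equation 3 is transverse as well. Sard–Smale gives the first assertion.

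The stratum of $M^\ell$ has dimension $\dim_{\mathbb C}M+\ell-e$. By (L1) and smallness, the contact orders sum to $\ell$. A component in $Y$, together with equation 3, contributes
$$(m-1)(1-g_v)-g_v=m(1-g_v)-1.$$
The total is
$$(\dim_{\mathbb C}M+\ell-e)+m\sum_v(1-g_v)+c_1(A)-\ell-|I^Y|-(me-e_Y).$$
Since $\sum_v(1-g_v)-e=1-g$, this is (5.1).

If $I^Y\ne\emptyset$, the last assertion follows. If $I^Y=\emptyset$, the $T_i$ account for the whole intersection number with $Y$. Then $e_Y=0$, while $e\ge1$. ∎

**Proof of Theorem 1.1 a).** Take the admissible $J$ and the small regular Hamiltonian perturbations. Both sets are nonempty, by Lemmas 3.2 and 5.1.

The space $\mathcal M$ is an oriented manifold of real dimension $2d$. By Proposition 4.1 and Lemma 5.1, the limit set of $\mathrm{gw}^\ell$ is covered by countably many smooth images of manifolds of real dimension at most $2d-2$. So $\mathrm{gw}^\ell$ is a pseudocycle.

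To join two choices, scale the first perturbation to zero, move $J$ by Lemma 3.2, and scale up the second perturbation. Then make the perturbations generic along this path. Each type gains one real dimension, and Proposition 4.1 shows that the result is a cobordism of pseudocycles. ∎

We need a more flexible way to compute the class. A *test cycle* is a smooth map $\zeta:Z\to M\times X^n$ from a closed oriented manifold of real dimension $\dim_{\mathbb R}(M\times X^n)-2d$. We allow the perturbation $\nu_z$ to depend smoothly on $z\in Z$.

A pair consisting of $z$ and a solution for $\nu_z$ is *incident* if the solution maps to $\zeta(z)$ in $M\times X^n$. The data are *clean* if no boundary curve is incident and the incident smooth curves are cut out transversely.

**Corollary 5.1.** *For clean data with small $\nu_z$, the signed number of incident curves is the intersection number $\mathrm{gw}^\ell\cdot\zeta$.*

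*Proof.* Join the data to a regular Hamiltonian perturbation independent of $z$. Choose the path of perturbations and cycles generically. Moving $\zeta$ makes the incidence condition transverse. Incident boundary curves then have real dimension at most $-1$, so there are none. The incident smooth curves form a compact oriented one-dimensional cobordism. ∎

## 6 Independence of the hypersurface

### 6.1 A count without hypersurface

In this subsection $J$ is any compatible structure, or ranges over a compact path of them. A *curve* consists of a nodal curve $C$ of type $(g,n)$, a map $C\to\Sigma$ identifying its stabilisation with a fibre, and a map $u:C\to X$ of class $A$.

**Construction 6.1.** A *slice* is a compact submanifold $V\subset X$ of real codimension two, with boundary, together with an integer $r\ge0$. Suppose that $u^{-1}(V)$ consists of $r$ non-special points, at which $u$ meets the interior of $V$ transversely. Marking them in any order and stabilising gives a map $\iota:C\to\Sigma^r$, called a *framing*.

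Let $(C_0,u_0)$ be a stable $J$-holomorphic curve. Generic small discs meeting its unstable components form a slice with a framing $\iota_0$ that is an isomorphism onto a fibre. If $J$ is admissible, (J1) allows us to take $V$ disjoint from $Y$.

Choose a Hermitian $2$-form $\sigma$ on $\Sigma^r$ and a smooth function $\psi\ge0$ on $\Sigma^r\times X$ vanishing exactly on the image of $(\iota_0,u_0)$. With $\tau$ running through the reorderings of the $r$ points, put
$$\Psi(\iota,u)=\prod_{\tau}\int_C\psi(\tau\iota,u)\,(\tau\iota)^*\sigma.$$

For $\delta>0$, a *candidate* is a contraction $\iota$ of $C$ onto a fibre of $\Sigma^r$, compatible with $C\to\Sigma$ and the $n$ markings, such that $\Psi\le\delta$ and the image of $(\iota,u)$ meets every $T_i\times V$. These conditions are closed under Gromov limits.

Suppose that $(\iota,u)$ is stable and $J$-holomorphic with $\Psi=0$. Up to reordering, its image contains the graph of $u_0$, which carries all of the area $\omega(A)$. So it equals $(\iota_0,u_0)$. Near this map every candidate is a framing, because the $r$ transverse intersections persist and no others appear. By Gromov compactness we can therefore fix $\delta$ so that:

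> **(∗)** Every candidate with $(\iota,u)$ stable and $J$-holomorphic is a framing and an isomorphism onto a fibre.

Choose a smooth $\rho:\mathbb R\to[0,1]$ supported in $(-\delta,\delta)$ with $\rho(0)=1$. Put $\lambda=\rho(\Psi)$ on curves that have framings, and $\lambda=0$ on all others. Positivity of $\lambda$ is an open condition. Hence there is a finite *system* of slices $(V_\alpha,r_\alpha)$ such that some $\lambda_\alpha$ is positive on every stable $J$-holomorphic curve.

We use a system in two settings. In the *absolute* setting, $\nu$ is a perturbation on $\Sigma^\bullet=\Sigma$. In the *relative* setting, $\nu$ is a perturbation on $\Sigma^\bullet=\Sigma^\ell$, and curves carry $\ell$ further marked points mapped to $Y$. In that setting we also require $J$ to be admissible, all perturbations to be adapted, and the slices to miss $Y$.

**Lemma 6.1.** *Let $\nu$ and perturbations $\nu_\alpha$ on $\Sigma^{r_\alpha}$ be sufficiently close to zero. Let $S$ be any subset of the system, and let $\iota_\alpha$ be candidates for $\alpha\in S$. Suppose that $\bar\partial_Ju+\nu+\sum_S\iota_\alpha^*\nu_\alpha=0$ and that the graph in $\Sigma^\bullet\times\prod_S\Sigma^{r_\alpha}\times X$ is stable. Then:*

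i) *every $\iota_\alpha$ is a framing, and some $\lambda_\beta$ in the system is positive on the curve;*

ii) *in the absolute setting, every $\iota_\alpha$ is an isomorphism onto a fibre;*

iii) *if $J$ is admissible, components in $Y$ have class zero;*

iv) *in the relative setting, (L1) implies that $C$ is a fibre of $\Sigma^\ell$.*

*Proof.* The hypotheses, including (L1), pass to Gromov limits. Each conclusion, once verified as below for zero perturbations, persists for nearby curves. By compactness it suffices to treat zero perturbations.

Let $\bar C$ be the domain of the stabilised $n$-pointed map to $\Sigma\times X$. Apply (∗) to the stabilisation of $(\iota_\alpha,u)$. Each of its components that is unstable without the $r_\alpha$ points contains a transverse intersection with $V_\alpha$, so $u$ is nonconstant on it. Its domain is therefore $\bar C$, and $\iota_\alpha$ factors through a framing of $\bar C$.

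In the absolute setting, stability gives $C=\bar C$. In the relative setting, each connected subcurve contracted by $C\to\bar C$ contains one of the $\ell$ points. It thus maps to $Y$ and misses the slices. This proves i) and ii). Assertion iii) is (J1).

For iv), the map $u$ is nonconstant on a sphere with at most two special points, since otherwise the whole graph would be constant on it. Now argue as in Step 1 of Proposition 4.1. ∎

For a curve, let $S=\{\alpha\mid\lambda_\alpha>0\}$. A *branch* is a choice of ordering, and hence of a framing $\iota_\alpha$, for each $\alpha\in S$. It has weight $\prod_S1/r_\alpha!$ and determines the equation
$$\bar\partial_Ju+\nu+\sum_{\alpha\in S}\lambda_\alpha\,\iota_\alpha^*\nu_\alpha=0.\tag{6.1}$$
We consider solutions with stable graph, for perturbations near zero. Incident solutions are counted with their signs and with the weights of the branches they solve. In the absolute setting, every nodal solution counts as a boundary curve. The arguments of Section 5 extend to (6.1) for three reasons.

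*Compactness.* Along a subsequence, $S$ is constant and the graphs and the numbers $\lambda_\alpha$ converge. By Lemma 6.1 the limiting candidates are framings. So for $\alpha\in S$ the limit of $\lambda_\alpha$ is its value on the limit curve. The other $\lambda_\beta$ vanish there, because positivity is open. Hence the limit solves (6.1).

*Local form.* Near a solution, retain all slices for which it has framings. By the same argument, the other cutoffs vanish on nearby solutions, whether or not their terms are kept in the equation. Transverse intersection points depend on $u$ with as many derivatives as we wish, if the Sobolev order is high. So (6.1) is locally a finite list of equally weighted Fredholm equations.

*Transversality.* Differentiating $\lambda_\alpha$ and $\iota_\alpha$ with respect to $u$ adds a term of finite rank, which does not change the index. This term is itself a perturbation evaluated along $u$, and it is adapted if the $\nu_\alpha$ are. We use Banach spaces that are dense among all perturbations, or among all adapted ones. The extra term can then be cancelled, to any accuracy, by varying $\nu$ in the relative setting, and by varying $\nu_\beta$ for some $\beta\in S$ in the absolute setting. Since the image is closed, surjectivity follows as in Lemma 5.1.

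In the absolute setting, the isomorphism $\iota_\beta$ provides the charts. Nearby curves with the same $e$ nodes are maps on fibres over a stratum of $M^{r_\beta}$, with the $r_\beta$ extra points sent to $V_\beta$. These points add $r_\beta$ parameters and $r_\beta$ conditions, so the expected dimension is $d-e$.

**Proposition 6.1.** *In the absolute setting, the weighted count $\mathcal N(\zeta)$ for clean data is independent of $J$, the slices and the perturbations. There is a unique class $\mathrm{GW}_\Sigma(X,A)$ with $\mathcal N(\zeta)=\mathrm{GW}_\Sigma(X,A)\cdot\zeta$. In the relative setting, the weighted count for clean data is $\mathrm{gw}^\ell\cdot\zeta$.*

*Proof.* In both settings, generic data are clean and a generic path of data has no incident boundary curves. In the relative setting this uses Lemma 6.1 together with Steps 2 and 3 of Proposition 4.1, which require only (3.2) and convergence of graphs.

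Along the path, the incident curves form a compact set that is locally a weighted union of oriented one-manifolds. Take a subordinate partition of unity $\chi_i$, differentiable along the branches. Such functions can be built from the parameters and from integrals of $2$-forms over graphs, which separate points. The signed weighted number of endpoints is $\sum_i\int d\chi_i=0$. So the count is constant.

In the relative setting, deform all $\nu_\alpha$ to zero and apply Corollary 5.1.

For two absolute choices, join the structures $J$ by a path, and enlarge the union of the two systems to a system for the whole path. Adding slices with zero perturbation does not change a count. After shrinking the perturbations within each original system, we can therefore join the two choices in the large one.

The same argument applies to a bordism of test cycles. If $\zeta$ factors through a manifold of smaller dimension, generic data independent of $z$ have no incident curves. By Section 2, $\mathcal N$ thus descends to rational homology. Poincaré duality gives the class. ∎

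### 6.2 Removing components of higher genus from the hypersurface

A *piece* of a nodal curve $C$ is a connected component $C'$ of a partial normalisation of $C$. Its genus is the arithmetic genus. Let $\Omega(C')$ be the space of differentials on $C'$ that are holomorphic except for simple poles at the nodes, with opposite residues. Extension by zero embeds it in $\Omega(C)$. The pieces of the fibres of $\Sigma$ form a compact family, over which these spaces form vector bundles.

**Lemma 6.2.** *Let $g\ge2$ and $m\ge5$, and let $J$ be admissible. Then $H_*(M\times X^n;\mathbb Q)$ is spanned by cycles $\zeta:Z\to M\times X^n$ with the following property. There are adapted perturbations $\nu_z$ on $\Sigma$, arbitrarily close to zero, such that no piece of genus at least two of the fibre determined by $\zeta(z)$ carries a solution for $\nu_z$ of class zero in $Y$.*

*Proof.* *Step 1) An algebraic model for $TY$.* Classify $TY$ by a map to the Grassmannian of rank $m-1$ quotients of $\mathbb C^N$, with universal quotient $Q$. By cellular approximation, we may assume that its image lies in the union $G$ of the Schubert cells of complex dimension at most $m-1$. This union is a projective variety. The basis of $\mathbb C^N$ then gives continuous vector fields $W_1,\dots,W_N$ on $Y$.

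Let $E$ be the bundle over $\overline{\mathcal M}_{g,n}$ with fibre $\operatorname{Hom}(\Omega(C),\mathbb C^N)$. Call $\phi\in E$ *bad* if the composite
$$\Omega(C')\xrightarrow{\ \phi\ }\mathbb C^N\longrightarrow Q_x$$
vanishes for some piece $C'$ of genus at least two and some $x\in G$.

Compactify $E$ to $\mathbb P=\mathbb P(E\oplus\mathbb C)$. Let $B$ be the union of the bad set and the divisor at infinity. The class $\tau=c_{\rm top}(E(1))$ is dual to the zero section.

*Step 2) The class $\tau$ vanishes rationally on $B$.* It vanishes at infinity, where the tautological section of $E(1)$ has no zero.

Pieces are parametrised by finitely many products $\prod_v\overline{\mathcal M}_{g_v,n_v}$, each with one chosen factor. Let that factor have genus $h\ge2$. Over the product of such a space with $G$ there is an exact sequence of bundles
$$0\to\mathcal K\to E\to F\to0,\qquad F=\operatorname{Hom}(\Omega(C'),Q).$$
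The compact spaces $\mathbb P(\mathcal K\oplus\mathbb C)$, together with the divisor at infinity, map onto $B$.

On $\mathbb P(\mathcal K\oplus\mathbb C)$ we have $c_1(\mathcal O(1))\,c_{\rm top}(\mathcal K(1))=0$. Therefore $\tau$ pulls back to $c_{\rm top}(\mathcal K(1))\,c_{\rm top}(F)$. The bundle $F$ is pulled back from $\overline{\mathcal M}_h\times G$, and
$$\operatorname{rk}F-\dim(\overline{\mathcal M}_h\times G)\ge h(m-1)-(3h-3)-(m-1)=(h-1)(m-4)>0.$$
So $c_{\rm top}(F)=0$.

To pass to the union $B$, we apply the following facts to the coarse spaces [Del74, §8.2].

- The group $H^k(\,\cdot\,;\mathbb Q)$ of a projective variety with quotient singularities is pure of weight $k$.
- For a surjection $\tilde B\to B$ of projective varieties, possibly reducible, the kernel of $H^k(B;\mathbb Q)\to H^k(\tilde B;\mathbb Q)$ has weights less than $k$.
- Pullbacks are strictly compatible with weights.

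Together they show that a class on $\mathbb P$ that vanishes on $\tilde B$ vanishes on $B$. Hence $\tau|_B=0$.

*Step 3) Choice of cycles and perturbations.* Pull everything back to $M$, and put $U=\mathbb P_M\setminus B_M$. By Step 2, $\tau$ lifts to $H^*(\mathbb P_M,B_M;\mathbb Q)$. By Lefschetz duality, $[M]$ lifts to $H_*(U;\mathbb Q)$. Capping with classes from $M$ shows that $H_*(U;\mathbb Q)\to H_*(M;\mathbb Q)$ is surjective.

The cycles $\zeta$ that lift to $U\times X^n$ therefore span. Fix one, and write $(b(z),\phi_z)$ for its lift to $U$. For every piece $C'$ of $\Sigma_{b(z)}$ of genus at least two and every $y\in Y$, there is $\eta\in\Omega(C')$ with
$$\sum_i\phi_{z,i}(\eta)\,W_i(y)\ne0.\tag{6.2}$$
By compactness this survives a smooth approximation of the $W_i$. Extend them to fields on $X$ that are invariant near $Y$.

A partition of unity on $Z$ gives $(0,1)$-forms $\beta_{z,i}$ on $\Sigma$, vanishing near the nodes, with
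$$\int_{\Sigma_{b(z)}}\beta_{z,i}\wedge\eta=\phi_{z,i}(\eta)\qquad\text{for all }\eta\in\Omega(\Sigma_{b(z)}).$$
Put $\nu_z=\varepsilon\sum_i\beta_{z,i}\otimes W_i$.

*Step 4) There are no solutions for small $\varepsilon>0$.* Suppose that $u_k:C_k'\to Y$ are solutions of class zero with $\varepsilon_k\to0$. By (2.2), $\|du_k\|_{L^2}=O(\varepsilon_k)$. After passing to a subsequence, $z_k\to z$, the pieces converge to a piece $C'$, and $u_k$ converges uniformly to a constant $y$.

In a chart at $y$ in which $J(y)=i$, the equation reads
$$\bar\partial u_k=-\varepsilon_k\sum_i\beta_{z_k,i}\,W_i(y)+o(1)\,(|du_k|+\varepsilon_k|\beta_{z_k}|).$$
Given $\eta\in\Omega(C')$, choose $\eta_k\in\Omega(C_k')$ converging to it. Wedge the equation with $\eta_k$ and integrate. The left side gives zero by Stokes' theorem, since the residues cancel at the nodes.

We claim that $\int|du_k||\eta_k|=O(\varepsilon_k)$. Away from the nodes of $\Sigma$ this is the Cauchy–Schwarz inequality. Near them, use cylindrical coordinates. There $\eta_k$ is bounded, and $u_k$ is $J$-holomorphic with energy $O(\varepsilon_k^2)$. The decay estimate for cylinders of small energy [MS04, Lemma 4.7.3] bounds $|du_k|$ by $K\varepsilon_ke^{-t/2}$ at distance $t\geq1$ from the boundary. This proves the claim.

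Divide by $\varepsilon_k$ and pass to the limit. We get $\sum_i\phi_{z,i}(\eta)W_i(y)=0$ for all $\eta\in\Omega(C')$, contradicting (6.2). ∎

### 6.3 Finishing the proof of Theorem 1.1 b)

Take an admissible $J$ and a system of slices disjoint from $Y$. If $g\le1$, take any test cycle and $\nu=0$. Otherwise take $\zeta$ and $\nu_z$ from Lemma 6.2. By Proposition 6.1, it suffices to prove $\mathrm{gw}^\ell\cdot\zeta=\ell!\,\mathcal N(\zeta)$.

Work first in the absolute setting, with adapted $\nu_\alpha$. If the $\nu_\alpha$ are close enough to zero, no incident solution has a component of genus at least two in $Y$, even after a slight change of $\zeta$. Indeed, a Gromov limit of such components would have only constant bubbles, by (J1), and would contradict Lemma 6.2.

Choose the $\nu_\alpha$ and $\zeta$ generically within this range. Consider solutions with $e\ge1$ nodes and a set $I^Y$ of components in $Y$. Let $e'$ nodes join two branches lying in $Y$. Impose matching in $Y$ at these nodes and in $X$ at the others, with no contact conditions. By Lemma 3.1 these equations are generically transverse. The dimension is
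$$d-(e-e')+\sum_{v\in I^Y}(g_v-1).$$
Some component does not lie in $Y$, so $e>e'$. Also $g_v\le1$ for $v\in I^Y$. The dimension is thus at most $d-1$.

By Lemma 3.1, smooth solutions that are tangent to $Y$ also have dimension $d-1$. So do those sending one of the $n$ marked points to $Y$. None of these curves is incident for generic data. Hence the data are clean, and every incident curve meets $Y$ transversely in $\ell$ unmarked points.

Now use the same data in the relative setting, pulling $\nu_z$ back to $\Sigma^\ell$. Each incident curve has $\ell!$ labellings of its intersections with $Y$. They are cut out transversely and have the sign of the original curve, since the intersections are positive.

An incident boundary curve would stabilise to one of these smooth curves. It would thus consist of that curve and constant trees over points of $Y$, each tree containing at least two of the $T_i$. But by (L1), each of the $\ell$ intersection points needs at least one $T_i$. So there are no such trees, and the relative data are clean.

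Proposition 6.1 now gives $\mathrm{gw}^\ell\cdot\zeta=\ell!\,\mathcal N(\zeta)$. ∎

## 7 Dependence on the hypersurface

This section proves Theorem 1.1 c). Let $C$ be a smooth curve of genus two with marked point $x$. Let $Y\subset S^2$ consist of $D\ge3$ points. The standard $J$ is admissible, using the rotations about these points. Here $\ell=D$ and $d=1$.

The normal integrability required of $H$ in [Ger13] says here that the derivative of $X_H^{0,1}$ at the points of $Y$ is complex linear. So those perturbations are adapted. For rapidly decreasing weights, their $C^\varepsilon$-spaces together are rich. By Lemma 5.1 and the Kuratowski–Ulam theorem, the successive generic choices of [Ger13] can be made small and regular in our sense. By Corollary 5.1, it remains to compute one clean count.

*Step 1) The perturbation.* Choose a nowhere vanishing smooth section $v$ of the rank two bundle $TS^2(-Y)\otimes\Omega(C)^*$. Its projectivisation $[v]:S^2\to\mathbb P(\Omega(C)^*)$ has degree $2-D$. The canonical map $\mathrm{can}:C\to\mathbb P(\Omega(C)^*)$ has degree two.

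Arrange that $\mathrm{can}(x)$ is a regular value of $[v]$ outside $[v](Y)$. Choose $o\notin Y$ such that $[v](o)$ is a regular value of $\mathrm{can}$ different from $\mathrm{can}(x)$. Then
$$\Lambda=\{(q,c)\in C\times S^2\mid \mathrm{can}(q)=[v](c),\ \text{and } q=x\text{ or }c=o\}$$
is finite, $|\Lambda|\equiv D\pmod 2$, and $c\notin Y$ for all its points.

Represent a basis of $\Omega(C)^*=H^{0,1}(C)$ by forms vanishing near $x$ and near the points $q$ occurring in $\Lambda$. This turns $v$ into an adapted perturbation $\nu$ on $C$. We use the pullback of $\varepsilon\nu$ to $\Sigma^\ell$, and the point $o$ as test cycle.

*Step 2) Limits as $\varepsilon\to0$.* There is no holomorphic map $C\to S^2$ of degree one. So solutions with $u(x)=o$ subconverge to a constant $c$ with one bubble at a point $q$, where $q=x$ or $c=o$.

Choose a coordinate $w$ on $S^2$ with $0,\infty\in Y$ and $c\ne\infty$, and with $c=0$ if $c\in Y$. Then $dw/w$ trivialises $TS^2(-Y)$ near $c$.

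Let $p_0$ and $p_\infty$ be the zero and the pole of $u$. The equation says that $u$ is a meromorphic section for the operator $\bar\partial+\varepsilon\nu(u)/u$, whose coefficient is bounded. In the Jacobian this gives
$$\mathcal O(p_0-p_\infty)=\varepsilon\Big(\frac{dw}{w}\big(v(c)\big)+o(1)\Big),\tag{7.1}$$
and the leading vector is nonzero.

The Abel–Jacobi map is an embedding whose projectivised derivative is $\mathrm{can}$. Since $p_\infty\to q$, it follows that $p_0\to q$ and $\mathrm{can}(q)=[v](c)$. Thus $(q,c)\in\Lambda$.

*Step 3) Each $(q_0,c_0)\in\Lambda$ gives one solution.* Take a coordinate $z$ near $q_0$ and a cutoff $\chi$ equal to one near $q_0$ and supported where $\nu=0$. If $q_0\neq x$, let $\chi(x)=0$. A solution near this limit can be written uniquely as
$$u=c+\varepsilon\Big(\frac{t\chi}{z-q}+h\Big),\qquad h(x)=0,$$
with $h$ smooth. The equation becomes
$$\bar\partial h+\frac{t\,\bar\partial\chi}{z-q}+\nu(c+\varepsilon h)=0.\tag{7.2}$$
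The condition $u(x)=o$ becomes $c=o$ if $q_0\ne x$, and $(x-q)(o-c)=\varepsilon t$ if $q_0=x$.

This system is smooth at $\varepsilon=0$. There, (7.2) is solvable for $h$ exactly when $v(c)$ equals $\pm2\pi i\,t$ times evaluation of differentials at $q$, with a fixed sign. So the system reduces to the transverse equations defining $\Lambda$, and $t\ne0$.

Along any sequence from Step 2, pairing (7.2) with $\Omega(C)$ shows that $t$ converges, and then so does $h$. The implicit function theorem therefore gives exactly one solution near each point of $\Lambda$, and it is cut out transversely.

*Step 4) No boundary curve is incident.* Such a curve consists of $C$ and trees of holomorphic spheres. If $C$ has degree one, the trees are constant and are excluded as in Subsection 6.3. If $C$ has degree zero and does not lie in $Y$, it misses $Y$. Then (7.1) holds with trivial left side, which is impossible for small $\varepsilon$.

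Suppose that $C$ maps to $y\in Y$. Since $o\ne y$, the sphere of degree one lies in a tree attached at $x$. By (L1) this tree contains at least $D-1$ of the $T_i$. So $C$ has at most one special point $p$ besides $x$. By (L2),
$$\varepsilon\,\frac{dw}{w}\big(v(y)\big)=\mathcal O(k(p-x))\quad\text{for some }k\in\mathbb Z.$$
For fixed $k$ and varying $p$, the right side traces a point or a compact irreducible curve with nonconstant tangent direction. Neither contains a straight segment. By analyticity, the equation holds for only countably many $\varepsilon$, which we avoid.

The data are thus clean. Each solution has $\ell!$ labellings, all with the same sign. By Corollary 5.1,
$$\deg\Big(\tfrac1{\ell!}\,\mathrm{gw}^\ell\Big)=\sum_\Lambda\pm1\equiv D\pmod2.$$
Hypersurfaces of degrees $D$ and $D+1$ therefore give different rational homology classes. ∎
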